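\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\al}{\alpha}
\newcommand{\BN}{\mathscr{BN}}
\newcommand{\Foam}{\operatorname{Foam}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zl}{\mathcal{Z}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cu}{\chi^{\uparrow}}
\newcommand{\cd}{\chi^{\downarrow}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
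\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equivariant link homology in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend equivariant annular Khovanov homology from the annulus to all oriented surfaces, and from $\mathfrak{sl}_2$ to $\gl_N$. State spaces of webs carry $N$ gradings by the first homology of the surface. They are free if the surface has boundary, and free after a completion if it is closed. We also show that Asaeda-Przytycki-Sikora homology of a general surface has no $U(1)\times U(1)$-equivariant TQFT over the usual ground ring, and construct one after factoring the difference of the equivariant parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} is the result of applying a two-dimensional TQFT to the cube of resolutions of a planar link diagram. Its $\gl_N$ analogue comes in the same way from the Robert-Wagner TQFT for webs and foams \cite{RW}. Both cubes are built locally, so they make sense for a diagram on a compact, connected, oriented surface $\Sigma$. To extract homology groups for links in $\Sigma\times I$, where $I=[0,1]$, one needs a TQFT for curves or webs in $\Sigma$. Diagrams on the sphere are covered by the planar theory, and we assume throughout that $\Sigma\neq S^2$.

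For $\mathfrak{sl}_2$ such a theory is due to Asaeda, Przytycki and Sikora \cite{APS}. Queffelec and Wedrich \cite{QW} developed $\gl_2$ versions, and Li, Xie and Zhang \cite{LXZ}, extending work of Winkeler \cite{Wi}, found a one-parameter deformation. These theories are non-equivariant. Deformations of Lee and Bar-Natan type were constructed for the twisted $I$-bundle over $\mathbb{RP}^2$ in \cite{MW,Ch}.

More is known for the annulus. The main theorem of Akhmechet \cite{Akh1} lifts the annular APS TQFT to a functor $\G_\al$ over $R_\al=\Z[\al_0,\al_1]$, keeping the annular grading. Annular $\mathfrak{sl}_N$ homology \cite{QR2} was subsequently given equivariant versions by Akhmechet and Khovanov \cite{AK} for $N\leq 3$ and by Akhmechet \cite{Akh2} for all $N$. These use anchored foams, which rely on viewing the thickened annulus as the complement of a line in $\R^3$.

Here we treat every surface and every $N\geq 2$. Let $R=\Z[x_1,\ldots,x_N]$. Put $R_\Sigma=R$ if $\partial\Sigma\neq\varnothing$ and $R_\Sigma=R[z^{\pm1}]$ if $\Sigma$ is closed. A coloring $c$ of a web determines monochrome curves $C_i(c)$ and bichrome curves $C_{ij}(c)$, and $r$ denotes rotation number; see Section \ref{sec:foams}.

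\begin{theorem}\label{thm:main}
There is an $R$-linear graded functor $\G_N$ from the category $\Foam_N(\Sigma)$ of equivariant $\gl_N$ foams in $\Sigma\times I$ to finitely generated $R_\Sigma$-modules graded by $\Z\times H_1(\Sigma)^N$, with the following properties for every web $\Gamma$.
\begin{enumerate}
\item If $\partial\Sigma\neq\varnothing$, then $\G_N(\Gamma)$ is free, with one basis element of degree
\begin{equation}\label{eq:degree}
\Big(\sum_{i<j} r(C_{ij}(c));\ [C_1(c)],\ldots,[C_N(c)]\Big)
\end{equation}
for each coloring $c$ of $\Gamma$.
\item If $\Sigma$ is closed, then $\G_N(\Gamma)\otimes_{R_\Sigma}R((z))$ is free, of rank the number of colorings of $\Gamma$. For $N=2$ the module $\G_N(\Gamma)$ is itself free.
\end{enumerate}
\end{theorem}

The completion in (2) cannot be omitted for $N=3$ (Proposition \ref{prop:torus}). The graded rank in (1) is the state sum of \cite{MOY} read on a framed surface, in the spirit of Turaev's coproduct \cite{Tu}. For $N\geq3$ and $\chi(\Sigma)<0$, we know of no earlier TQFT of this kind even with $x_1=\cdots=x_N=0$.

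Our second result concerns the statement of \cite{Akh1} in its original form, as a lift of the APS theory to the equivariant Bar-Natan category $\BN_\al(\Sigma)$. Let
\[
\Lambda=R_\al[u,v]/(uv-\al_1+\al_0),
\]
and let $\BN^{sh}_\al(\Sigma)$ be the checkerboard shaded version of $\BN_\al(\Sigma)$. For planar $\Sigma$ the shading is no restriction.

\begin{theorem}\label{thm:APS}
\begin{enumerate}
\item The APS theory lifts to a functor from $\BN_\al(\Sigma)$ to free $R_\al$-modules if and only if $\Sigma$ is a disk or an annulus.
\item For every $\Sigma$ there is a functor $\G_\Lambda$ from $\BN^{sh}_\al(\Sigma)$ to free $\Lambda$-modules graded by $\Z\times H_1(\Sigma)$, which gives the APS theory at $\al_0=\al_1=u=v=0$. At $\al_0=\al_1=u=0$ it gives the theory of \cite{LXZ} with parameter $v$. On the annulus it is $\G_\al\otimes\Lambda$.
\end{enumerate}
\end{theorem}

Links whose diagrams cannot be shaded are covered by a $\gl_2$ version of $\G_\Lambda$, which recovers APS homology modulo $2$ (Proposition \ref{prop:gl2}).

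We first define $\G_N$ with all differences $x_i-x_j$ inverted, as a sum over colorings. The exponent $\chi/2$ in the Robert-Wagner formula is replaced by a count of the critical points at which the normal points up. An Euler class inequality controls the poles, and lets us choose a lattice one root $x_i-x_j$ at a time, as in the description of equivariant cohomology in \cite{GKM}. The main difficulty is freeness, since the MOY relations do not reduce webs on a general surface to circles. Instead we pass a horizontal copy of the surface through $\Gamma\times I$. This yields enough endomorphisms to split the state space into summands of rank one.

Section \ref{sec:background} recalls APS homology and foam evaluation. Theorem \ref{thm:APS} is proved in Section \ref{sec:APS}, and Theorem \ref{thm:main} in Section \ref{sec:glN}, where we also compute link homology with the discriminant inverted. Section \ref{sec:small} contains the two propositions mentioned above and some questions.

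\section{Background on surfaces and foams}\label{sec:background}

Since $\Sigma$ is oriented, we freely replace orientations of curves in $\Sigma$ and of surfaces in $\Sigma\times I$ by coorientations. A circle in $\Sigma$ is \emph{trivial} if it bounds a disk, which is then unique, and \emph{essential} otherwise. A cooriented trivial circle is \emph{inward} if its normal points into this disk, and \emph{outward} if not. Cobordisms go from the bottom boundary $\partial_0$ to the top boundary $\partial_1$, and are vertical near both.

\subsection{APS homology}\label{sec:APS review}

Let $A_\al=R_\al[X]/((X-\al_0)(X-\al_1))$, with trace $\varepsilon(1)=0$, $\varepsilon(X)=1$. We write $\BN_\al(\Sigma)$ for the additive, graded, $R_\al$-linear category generated by multicurves in $\Sigma$ and isotopy classes of dotted, possibly non-orientable, cobordisms in $\Sigma\times I$, with the local relations of $A_\al$ \cite{BN,Akh1}. Thus a sphere is $0$, a dotted sphere is $1$, a dot satisfies the quadratic relation of $X$, and a tube equals the two disks obtained by compressing it, decorated by $X\otimes1+1\otimes X-\al_0-\al_1$.

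A \emph{shading} of a multicurve or cobordism colors its complement black and white, so that the color changes across every sheet. Shaded multicurves and shaded cobordisms form $\BN^{sh}_\al(\Sigma)$. If $\Sigma$ is planar, declaring one boundary component white shades everything uniquely.

We recall the APS theory in the form given in \cite[Section 3]{LXZ}. A trivial circle is assigned $\Z[X]/(X^2)$. An essential circle is assigned the free abelian group on symbols $\vv_o,\vv_{\bar o}$ for its two coorientations, which are identified along isotopies. Saddles among trivial circles give Khovanov's maps. Saddles with one trivial and two essential circles give
\begin{equation}\label{eq:APS}
\vv_o\otimes1\mapsto\vv_o,\qquad \vv_o\otimes\vv_{\bar o}\mapsto X,\qquad \vv_o\mapsto\vv_o\otimes X,\qquad 1\mapsto\vv_o\otimes\vv_{\bar o}+\vv_{\bar o}\otimes\vv_o,
\end{equation}
and kill the other generators. Saddles all of whose circles are essential give zero. This includes saddles from one circle to one circle.

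The deformation of \cite{LXZ} changes only the saddles with three essential circles. These circles bound a pair of pants $Y\subset\Sigma$. The generator whose normals point into $Y$ is sent to the parameter times the generator whose normals point out of $Y$, and the others are sent to zero.

\subsection{Foam evaluation}\label{sec:foams}

We follow \cite{RW}. A \emph{web} is an oriented trivalent graph in the interior of $\Sigma$, possibly with closed loops, whose edges have thicknesses satisfying the flow condition. A \emph{foam} is a cobordism of webs. Its facets of thicknesses $a,b,a+b$ meet along seams, seams meet at tetrahedral vertices, and a facet of thickness $a$ is decorated by a symmetric polynomial over $R$ in $a$ variables.

Let $[m]=\{1,\ldots,m\}$. A \emph{coloring} $c$ assigns to each edge or facet of thickness $a$ an $a$-element subset of $[N]$, so that at a vertex or seam the thick set is the disjoint union of the other two. Write $\col(\Gamma)$ for the set of colorings of $\Gamma$. The facets containing $i$ form a cooriented surface $F_i(c)$. Those containing exactly one of $i<j$ form a surface $F_{ij}(c)$, cooriented as the chain $F_i(c)-F_j(c)$. The multicurves $C_i(c)$ and $C_{ij}(c)$ in a web are defined likewise.

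The seams along which $F_i(c)$ and $F_j(c)$ part form an oriented $1$-manifold. Each component is positive or negative according to the cyclic order of the facets around it. Let $\Theta(F,c)$ be the disjoint union, over all $i<j$, of the positive components. Let $P(F,c)\in R$ be the product of the decorations, each evaluated on the variables coloring its facet. A closed foam in $\R^3$ evaluates to $\langle F\rangle=\sum_c\langle F,c\rangle$, where
\begin{equation}\label{eq:RW}
\langle F,c\rangle=(-1)^{|\pi_0\Theta(F,c)|+\sum_i i\chi(F_i(c))/2}\,P(F,c)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij}(c))/2}.
\end{equation}

A \emph{Kempe move} exchanges $i$ and $j$ on one component of $F_{ij}(c)$. We need the following step in the proof that $\langle F\rangle$ is a polynomial. It is shown in \cite[Section 2]{RW} for $(i,j)=(1,2)$, and follows for other pairs from the fact, also shown there, that permuting colors permutes the variables in $\langle F,c\rangle$.

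\begin{lemma}[\cite{RW}]\label{lem:Kempe}
Let $F\subset\R^3$ be closed and undecorated, and let $c'$ be obtained from $c$ by a Kempe move on a sphere $S\subset F_{ij}(c)$. Then
\[
\langle F,c'\rangle=-\langle F,c\rangle\prod_{k\neq i,j}\Big(\frac{x_i-x_k}{x_j-x_k}\Big)^{n_k}
\]
for integers $n_k$ which depend only on the coloring near $S$.
\end{lemma}

Let $\Foam_N(\Sigma)$ be the additive, graded, $R$-linear category generated by webs and isotopy classes of foams, modulo all local relations of the evaluation. That is, $\sum a_kF^k=0$ whenever the foams $F^k$ agree outside a ball $B$ and $\sum a_k\langle(F^k\cap B)\cup E\rangle=0$ for each foam $E$ closing them up in $\R^3$. Variables have degree $2$, and the degree of a foam is $\deg P(F,c)-\sum_{i<j}\chi(F_{ij}(c))$, which does not depend on $c$.

Fix a point $*\in\Sigma$, on the boundary if there is one, and require webs to avoid it. Put $\ell=\{*\}\times I$. Fix also a vector field on $\Sigma$ with no zeros, except possibly at $*$ when $\Sigma$ is closed. Let $r(C)$ be the rotation number of a cooriented multicurve relative to this field, normalized to be $1$ on a small inward circle away from $*$.

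\section{Equivariant APS homology}\label{sec:APS}

\subsection{An obstruction}

Let $\Bbbk$ be an $R_\al$-algebra and $\m\subset\Bbbk$ a proper ideal. By a \emph{lift} of the APS theory we mean an $R_\al$-linear functor to free $\Bbbk$-modules whose modules and saddle maps reduce modulo $\m$ to those of Section \ref{sec:APS review}.

\begin{proposition}\label{prop:obstruction}
Suppose $\Sigma$ is not a disk or an annulus. If there is a lift on $\BN_\al(\Sigma)$, then $(\al_1-\al_0)^2\in\m^4$. If $\chi(\Sigma)<0$, the same holds for a lift on $\BN_\al^{sh}(\Sigma)$.
\end{proposition}

\begin{proof}
If $\chi(\Sigma)<0$, then $\Sigma$ contains a pair of pants with essential boundary. It gives a saddle $S$ splitting an essential circle $C$ into two essential circles. Adding a parallel copy of $C$ outside the pair of pants makes $S$ shadable. If $\Sigma$ is a torus, let $S$ be the saddle along an arc joining the two sides of an essential circle $C$. In both cases $S$ and its reflection $\bar S$ are assigned matrices with entries in $\m$.

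The composite $\bar SS$ is a product cobordism with a tube attached, both ends of which lie on $C\times I$. Neck-cutting gives $\bar SS=2X-\al_0-\al_1$, where $X$ is a dot on $C\times I$. Hence $(\bar SS)^2$ is $(\al_1-\al_0)^2$ times the identity.
\end{proof}

Taking $\Bbbk=R_\al$ and $\m=(\al_0,\al_1)$ proves Theorem \ref{thm:APS}(1), since $A_\al$ provides a lift on the disk and $\G_\al$ provides one on the annulus. The proposition also suggests factoring $\al_1-\al_0$.

\subsection{Counting critical points}

Let $S\subset\Sigma\times I$ be a cooriented cobordism on which height is a Morse function. Let $\cu(S)$ be the sum of $(-1)^{\text{index}}$ over the critical points where the normal points up, and define $\cd(S)$ using the remaining ones. These are intersection numbers of the unit normal with the two vertical sections of the unit tangent bundle of $\Sigma\times I$. They are therefore invariant under isotopy rel boundary. They are additive under composition, and
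\begin{equation}\label{eq:PH}
\cu(S)+\cd(S)=\chi(S),\qquad \cu(S)-\cd(S)=r(\partial_1S)-r(\partial_0S)+\chi(\Sigma)\,S\cdot\ell .
\end{equation}
Here a point of $S\cap\ell$ counts positively if the normal points up. The second formula compares the zeros of two sections of the pullback of $T\Sigma$ to $S$, namely the projected normal and the chosen vector field.

The next lemma is a form of Thurston's Euler class inequality \cite{Th} for the product foliation. We give a direct proof.

\begin{lemma}\label{lem:Euler}
If $S$ is connected, then $\cu(S)\leq1$. If moreover $S$ is not a sphere, $\partial_0S$ has no outward circle, and $\partial_1S$ has no inward circle, then $\cu(S)\leq0$.
\end{lemma}

\begin{proof}
Let $\hat\chi(S)$ be $\cu(S)$ plus the number of inward circles in $\partial_0S$ and outward circles in $\partial_1S$. Cut $S$ along regular levels into connected pieces with at most one critical point. Call a piece trivial if all its boundary circles are. We claim that $\hat\chi=1$ on trivial pieces and $\hat\chi\leq0$ on the others.

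This is immediate for cylinders, cups and caps. For a saddle, a neighborhood of the singular level is a pair of pants $Y\subset\Sigma$, because $S$ is orientable. Suppose the normal at the saddle point is up. Then the lower circles are cooriented out of $Y$ and the upper ones into $Y$, so $\hat\chi$ is $-1$ plus the number of trivial circles of $\partial Y$ whose disk does not contain $Y$. If the normal is down, $\hat\chi$ is the number of those whose disk contains $Y$. Now either no circle is trivial, or exactly one is and its disk does not contain $Y$, or all three are and exactly one of the disks contains $Y$. The claim follows.

Suppose there are $t$ trivial pieces and $n$ trivial cutting circles. Each such circle is counted by exactly one adjacent piece, so $\hat\chi(S)\leq t-n$. Consider the connected graph of pieces and cutting circles. If some piece is not trivial, root a spanning tree there. Every trivial piece is joined to its parent by a trivial circle, so $t\leq n$. If all pieces are trivial, then $t\leq n+1$, with equality only if the graph is a tree. Thus $\hat\chi(S)\leq1$, and equality forces $S$ to have genus zero and only trivial boundary circles. In that case the extra hypotheses give $\cu(S)\leq\hat\chi(S)-1$.
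\end{proof}

Reversing the coorientation interchanges $\cu$ and $\cd$. So both are $1$ for a sphere, and both are at most $0$ for any other connected surface without trivial boundary circles. In particular, both vanish for an annulus with essential boundary.

\subsection{The TQFT $\G_\Lambda$}

A shaded circle or connected surface has two coorientations. We say that the one pointing into white has \emph{type} $0$ and the other has type $1$.

\begin{proof}[Proof of Theorem \ref{thm:APS}(2)]
By delooping \cite{BN2}, it suffices to define the functor on the full subcategory of multicurves without trivial circles. Assign to such a multicurve the free $\Lambda$-module on its coorientations. For a single circle, write $\ww_0,\ww_1$ for the generators of types $0,1$. Give a connected surface $S$ with $d$ dots and a coorientation the weight
\[
\al_1^d\,u^{-\cu(S)}v^{-\cd(S)}\ \text{ in type }1,\qquad \al_0^d\,(-u)^{-\cu(S)}v^{-\cd(S)}\ \text{ in type }0,
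\]
and extend multiplicatively over components. A matrix entry of $\G_\Lambda(S)$ is the sum of the weights of the coorientations of $S$ with the given boundary values.

A sphere with $d$ dots contributes the factor $(\al_1^d-\al_0^d)/uv=\varepsilon(X^d)$. All other components have weights in $\Lambda$ by Lemma \ref{lem:Euler}. So the entries lie in $\Lambda$, and the sphere relations hold. Composition, isotopy invariance and the quadratic relation are clear. Compressing a tube raises each of $\cu,\cd$ by $1$, as one sees by making the tube vertical. It therefore divides the weight by $2\al_k-\al_0-\al_1$ in type $k$. On two disks of types $k,l$, the decoration in the neck-cutting relation takes the value $\al_k+\al_l-\al_0-\al_1$, which vanishes for $k\neq l$. This proves neck-cutting. Give $u,v$ quantum degree $1$, and give a cooriented multicurve quantum degree $0$ and its own homology class. Then $\G_\Lambda$ is a graded functor.

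A trivial circle contributes the factor $A_\al\otimes\Lambda$, with basis $1,X$ given by an undotted and a dotted cup. We compute saddle maps by closing off trivial circles with dotted cups and caps. A saddle among trivial circles becomes a sphere, and we obtain the structure maps of $A_\al$. A saddle with one trivial circle becomes an annulus, of weight $\al_k^d$ in type $k$. This gives
\begin{equation}\label{eq:saddles}
\begin{aligned}
\ww_k\otimes X^d&\mapsto\al_k^d\,\ww_k, &\qquad \ww_k\otimes\ww_l&\mapsto\delta_{kl}\,(X-\al_{1-k}),\\
\ww_k&\mapsto\ww_k\otimes(X-\al_{1-k}), & X^d&\mapsto\al_0^d\,\ww_0\otimes\ww_0+\al_1^d\,\ww_1\otimes\ww_1.
\end{aligned}
\end{equation}
Adjacent parallel circles of equal type have opposite coorientations, so \eqref{eq:saddles} specializes to \eqref{eq:APS}. A saddle with three essential circles has weight $\pm u$ if its normal is up and $v$ if its normal is down. In the latter case the lower circles point into $Y$ and the upper ones out of $Y$. A saddle from one circle to one circle cannot be shaded. The two specializations follow.

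On the annulus, let the inner boundary be white. In the notation of \cite[Section 4.2]{Akh1}, put $(v_0,v_1)=(\ww_0,\ww_1)$ on odd essential circles and $(v_0',v_1')=(\ww_1,\ww_0)$ on even ones. Then \eqref{eq:saddles} becomes the list of saddle maps of $\G_\al$, and cups and caps agree as well. The quantum grading used there is ours plus the annular grading.
\end{proof}

\section{Equivariant $\gl_N$ homology}\label{sec:glN}

Let $\D=\prod_{i<j}(x_i-x_j)^2$. For $i<j$, let $O_{ij}\subset R_\Sigma[\D^{-1}]$ be obtained from $R_\Sigma$ by inverting the differences $x_k-x_l$, $k<l$, other than $x_i-x_j$. The intersection of the rings $O_{ij}$ is $R_\Sigma$.

\subsection{The localized TQFT}

We begin by extending \eqref{eq:RW} to colored foams in $\Sigma\times I$. The manifold $\Theta(F,c)$ is an oriented cobordism between signed finite sets, which depend only on the colored boundary webs. Apply to it the one-dimensional TQFT given by the odd line $\Z^{0|1}$ in super abelian groups. This sends signed sets to groups of rank one, cobordisms to isomorphisms, and a circle to $-1$. After choosing a generator for each colored web, we obtain signs $\sigma(F,c)$ that are multiplicative under composition. Set
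\begin{equation}\label{eq:weight}
\wt(F,c)=\sigma(F,c)\,(-1)^{\sum_i i\cu(F_i(c))}\,P(F,c)\prod_{i<j}(x_i-x_j)^{-\cu(F_{ij}(c))}\,z^{F_{ij}(c)\cdot\ell},
\end{equation}
where corners are rounded. If $\partial\Sigma\neq\varnothing$, then foams miss $\ell$ and $z$ does not appear. The weight is isotopy invariant and multiplicative. For a closed foam in $D^2\times I$ it equals $\langle F,c\rangle$, by \eqref{eq:PH}.

\begin{lemma}\label{lem:local}
Suppose two undecorated colored foams agree outside a ball $B$. Then the ratio of their weights equals the ratio of the evaluations \eqref{eq:RW} obtained by closing up their parts in $B$ by a common undecorated colored foam in $\R^3$.
\end{lemma}

\begin{proof}
By an isotopy we may take $B$ small and disjoint from $\ell$. Contributions of critical points outside $B$ cancel. The parts of the two manifolds $\Theta$ in $B$ determine two generators of the same group of rank one, and the ratio of the signs $\sigma$ is the ratio of these generators. So the ratio of weights does not depend on the exterior of $B$, which we may replace by one in $D^2\times I$.
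\end{proof}

Let $\Zl(\Gamma)$ be the free $R_\Sigma[\D^{-1}]$-module with basis $\{e_c\}_{c\in\col(\Gamma)}$, and let $\{e_c^*\}$ be the dual basis. For a foam $F$, let $e_{c_1}^*\Zl(F)e_{c_0}$ be the sum of $\wt(F,c)$ over the colorings which restrict to $c_0$ at the bottom and $c_1$ at the top. Give $e_c$ the degree \eqref{eq:degree}, and give $z$ quantum degree $\chi(\Sigma)$.

\begin{proposition}\label{prop:Z}
$\Zl$ is a graded functor on $\Foam_N(\Sigma)$.
\end{proposition}

\begin{proof}
The quantum grading is respected by \eqref{eq:PH}, and the others because $F_i(c)$ is a homology between its ends. It remains to check a local relation $\sum a_kF^k=0$ in a ball $B$. Fix a coloring $b$ of the web on $\partial B$ which extends to a coloring $c$ of some $F^k\cap B$. Let $E$ be the mirror image of this filling, with the decoration of each facet $f$ replaced by $\prod_y\prod_{l\notin c(f)}(y-x_l)$, where $y$ runs over the variables of $f$. Only the coloring $c$ of $E$ contributes to evaluations. Hence the terms of the relation with boundary coloring $b$ sum to zero when closed up by $(E,c)$. By Lemma \ref{lem:local}, their weights sum to zero for any colored exterior in $\Sigma\times I$.
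\end{proof}

\begin{lemma}\label{lem:integral}
If $C_{ij}(c_0)$ has no outward circle and $C_{ij}(c_1)$ has no inward circle, then $e_{c_1}^*\Zl(F)e_{c_0}\in O_{ij}$ for every foam $F$.
\end{lemma}

\begin{proof}
Let $c$ be a contributing coloring, and let $S_1,\ldots,S_n$ be the spherical components of $F_{ij}(c)$. Kempe moves on them give a class of $2^n$ contributing colorings. By Lemma \ref{lem:Euler}, the weight of $c$ with decorations omitted lies in $(x_i-x_j)^{-n}O_{ij}$.

Each $S_k$ bounds a ball in $\Sigma\times I$. By Lemmas \ref{lem:Kempe} and \ref{lem:local}, the move on $S_k$ multiplies the undecorated weight by $-\mu_k$, where $\mu_k\in O_{ij}$ is congruent to $1$ modulo $x_i-x_j$ and is unaffected by the other moves. Let $P_k,P'_k$ be the values of the decorations on $S_k$ before and after the move. These are congruent modulo $x_i-x_j$. The sum over the class is an $O_{ij}$-multiple of $(x_i-x_j)^{-n}\prod_k(P_k-\mu_kP'_k)$, so it lies in $O_{ij}$.
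\end{proof}

\subsection{Flips}

Take a triangulation of $\Sigma$ with totally ordered vertices, one of which is $*$. Direct its edges from smaller to larger vertices. A nonnegative integer $1$-cocycle $a$ vanishing on $\partial\Sigma$ has a dual web $\Gamma_a$, whose edge across $pq$ has thickness $a(pq)$ and is cooriented from $p$ to $q$. Edges and facets of thickness zero are erased. A coloring of $\Gamma_a$ is a decomposition $a=a_1+\cdots+a_N$ into cocycles with values in $\{0,1\}$.

Every web arises in this way. Indeed, a neighborhood of it consists of a triangle for each vertex and a strip for each edge or loop. Triangulate the strips by long zigzags and extend the triangulation over $\Sigma$. List first the vertices lying only on negative sides of strips, then the corners between the two thin edges at each web vertex, and then all other vertices.

Let $p$ be an interior vertex, with dual cell $Q_p$ and indicator function $1_p$. To \emph{lower the color $i$ at $p$} is to replace $a_i$ by $a_i-d1_p$. This is allowed if the result has values in $\{0,1\}$, that is, if $a_i(qp)=1$ for all neighbors $q<p$ and $a_i(pq)=0$ for all neighbors $q>p$. Lowering a set $J$ of colors at $p$ changes $a$ to some $a'$, and defines the \emph{flip}
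\[
\Gamma_a\times[0,\tfrac12]\ \cup\ Q_p\times\{\tfrac12\}\ \cup\ \Gamma_{a'}\times[\tfrac12,1],
\]
in which $Q_p$ has thickness $|J|$ and downward normal. To see that this is a foam, place the region above $Q_p$ immediately before the region below it in the order. The regions around any point are then totally ordered, compatibly with coorientations, and the thicknesses form a cocycle. These are the local models of seams and vertices. A coloring of the flip is a coloring of $\Gamma_a$ together with any $|J|$ colors which may be lowered at $p$.

We will use the following observation repeatedly. If no flip in a colored composite of flips lowers $j$ without lowering $i$, where $i<j$, then the normal of $F_{ij}$ never points up, so $\cu(F_{ij})=0$.

The next lemma is familiar from the theory of height functions \cite{Pr}.

\begin{lemma}\label{lem:disk}
Let $U$ be a set of interior vertices whose cells form a disk. If $a_i$ and $a_i-d1_U$ have values in $\{0,1\}$, then $i$ may be lowered once at each vertex of $U$, in a suitable order.
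\end{lemma}

\begin{proof}
On edges within $U$, write $a_i=dh$. Let $p$ be the smallest vertex at which $h$ is maximal. The conditions for lowering at $p$ hold for neighbors in $U$ by this choice, and for other neighbors by hypothesis. Lower at $p$, and repeat with $U\setminus\{p\}$ and the restriction of $h$.
\end{proof}

\subsection{The TQFT $\G_N$}

\begin{definition}
Let $\Lat_{ij}(\Gamma)\subset\Zl(\Gamma)$ be the $O_{ij}$-span of the vectors $\Zl(F)e_{c_0}$, where $F$ is a foam from any web to $\Gamma$ and $C_{ij}(c_0)$ has no outward circle. Set
\[
\G_N(\Gamma)=\bigcap_{i<j}\Lat_{ij}(\Gamma).
\]
\end{definition}

By construction $\G_N$ is a graded subfunctor of $\Zl$. To study it, write $\Gamma=\Gamma_a$. For $c=(a_k)$, let $\Omega_{ij}(c)$ be the set of vertices enclosed by trivial circles of $C_{ij}(c)$. It is a proper subset of the vertices. For another coloring $c'=(a'_k)$, write $c\prec_{ij}c'$ if $a'_k=a_k$ for $k\neq i,j$ and $a_i'=a_i+d\nu$ for a nonzero function $\nu\geq0$ supported on $\Omega_{ij}(c)$. In this case $C_{ij}(c)$ and $C_{ij}(c')$ differ only in coorientation, so $\Omega_{ij}(c)=\Omega_{ij}(c')$. It follows that $\prec_{ij}$ is a strict partial order.

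\begin{proposition}\label{prop:root}
The module $\Lat_{ij}(\Gamma)$ has an $O_{ij}$-basis $\{f_c\}_{c\in\col(\Gamma)}$, where $f_c$ is a unit of $O_{ij}$ times $e_c$, plus a combination of the $e_{c'}$ with $c\prec_{ij}c'$.
\end{proposition}

\begin{proof}
Let $U_1,\ldots,U_n$ be the vertex sets enclosed by the outward circles of $C_{ij}(c)$. An edge leaving $U_k$ has $(a_i,a_j)=(1,0)$, and an edge entering it has $(a_i,a_j)=(0,1)$. So adding $d1_{U_k}$ to $a_i$ keeps its values in $\{0,1\}$ and deletes the $k$-th circle from $C_{ij}$. Doing this for all $k$ gives a colored web $(\Gamma_0,c_0)$ with no outward circle in $C_{ij}(c_0)$.

Lemma \ref{lem:disk} gives a composite of flips $F$ from $(\Gamma_0,c_0)$ to $(\Gamma,c)$ which lowers only $i$. Decorate each horizontal cell by $\prod_{k\neq i,j}(y-x_k)$, and set $f_c=\Zl(F)e_{c_0}$. The given coloring has $\cu(F_{ij})=0$, so its weight is a unit of $O_{ij}$. In any other contributing coloring, some horizontal cells are colored $j$ and the rest $i$. If $\nu(p)$ counts the former over $p$, then the top coloring $c'$ has $a_i'=a_i+d\nu$. Thus $f_c$ has the stated form.

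Dually, lower $i$ on the disks of the inward circles of $C_{ij}(c)$, with the same decorations. This is a foam $F'$ from $(\Gamma,c)$ to a colored web $(\Gamma_1,c_1)$ with no inward circle in $C_{ij}(c_1)$. The functional $g_c=e_{c_1}^*\Zl(F')$ is a unit times $e_c^*$, plus a combination of the $e^*_{c'}$ with $c'\prec_{ij}c$.

By Lemma \ref{lem:integral}, each $g_c$ maps $\Lat_{ij}(\Gamma)$ into $O_{ij}$. The matrix $(g_{c'}(f_c))$ is triangular with units on the diagonal, hence invertible over $O_{ij}$. The $f_c$ form a basis of $\Zl(\Gamma)$, and it follows that the coordinates of any element of $\Lat_{ij}(\Gamma)$ in this basis lie in $O_{ij}$.
\end{proof}

\begin{corollary}\label{cor:reflexive}
The $R_\Sigma$-module $\G_N(\Gamma)$ is finitely generated and reflexive. Moreover $\G_N(\Gamma)\otimes O_{ij}=\Lat_{ij}(\Gamma)$ and $\G_N(\Gamma)[\D^{-1}]=\Zl(\Gamma)$. For $N=2$ it is free.
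\end{corollary}

\begin{proof}
For large $n$, the module $\Lat_{ij}(\Gamma)$ lies between the $O_{ij}$-spans of $\{(x_i-x_j)^{n}e_c\}$ and $\{(x_i-x_j)^{-n}e_c\}$. Hence $\G_N(\Gamma)$ lies between the $R_\Sigma$-spans of $\{\D^ne_c\}$ and $\{\D^{-n}e_c\}$. Also, any element of $\Lat_{ij}(\Gamma)$ lands in $\G_N(\Gamma)$ after multiplication by powers of the other differences. Each $\Lat_{ij}(\Gamma)$ is free, so it is the intersection of its localizations at primes of height one. The same then holds for $\G_N(\Gamma)$, which is therefore reflexive. For $N=2$ we have $O_{12}=R_\Sigma$.
\end{proof}

\subsection{Sweeping a surface through a web}

In this subsection $\Sigma$ is closed and $\Gamma=\Gamma_a$. Put $\rho_i=N+1-2i$ and $\rho(J)=\sum_{i\in J}\rho_i$. Among sets with $m$ elements, $\rho$ is maximized only by $[m]$. For colorings $c'=(a'_i)$ and $c''=(a''_i)$ of $\Gamma$, write $c'<c''$ if
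\begin{equation}\label{eq:order}
\sum_i\rho_i(a_i''-a_i')=d\nu\quad\text{for some nonzero }\nu\geq0\text{ with }\nu(*)=0.
\end{equation}
This is a strict partial order. Call a matrix \emph{triangular} if it sends each $e_{c'}$ into the span of the $e_{c''}$ with $c''\geq c'$.

\begin{proposition}\label{prop:sweep}
For each $c\in\col(\Gamma)$ there is an endomorphism $T_c$ of $\G_N(\Gamma)$ whose matrix has entries in $R[\D^{-1}][z]$, and at $z=0$ is triangular, with diagonal entry $1$ at $c$ and $0$ at every other coloring.
\end{proposition}

\begin{proof}
Cut each triangle into four using the midpoints of its edges. Label an old vertex $s$ by $(s,s)$ and the midpoint of an edge $s<t$ by $(s,t)$, and order these labels lexicographically. Each new edge joins some $(s,t)$ to some $(s',t')$ with $s\leq s'\leq t\leq t'$. Pull cocycles back along the simplicial map $(s,t)\mapsto t$. This changes $\Gamma$ only by an isotopy avoiding $*$. For $c=(a_i)$ write $c(st)=\{i\mid a_i(st)=1\}$, with $c(ss)=\varnothing$.

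\emph{Step 1: the foam.} Fix $1\leq m<N$. Run through the new vertices twice, each time in increasing order. At $(s,t)$, lower $[m]\cap c(st)$ in the first pass and $[m]\setminus c(st)$ in the second. Every $i\in[m]$ is lowered once at every vertex. This is allowed exactly when the following holds on each new edge $p<q$:
\begin{equation}\label{eq:legal}
i\text{ is lowered at $q$ before it is lowered at $p$}\iff\text{the initial value of $a_i$ on $pq$ is }1.
\end{equation}
For $p=(s,t)$ and $q=(s',t')$, the left side says that $a_i(st)=0$ and $a_i(s't')=1$. The right side says that $a_i(tt')=1$. These are equivalent, because $a_i(ss')+a_i(s't)+a_i(tt')\leq1$. We obtain a foam $F\colon\Gamma\to\Gamma$ with a coloring $\tilde c$ that restricts to $c$ at both ends. The uncolored foam depends only on the numbers $|[m]\cap c(st)|$.

\emph{Step 2: the weight of $\tilde c$.} We claim that $\cu(F_{ij}(\tilde c))=0$ for all $i<j$. If $j>m$, this holds because $j$ is never lowered. Let $i,j\leq m$. On an old triangle write $a_i-a_j=dg$. At every stage, the current difference of these two cocycles has a primitive on the subdivided triangle with value $g(s)$ at $(s,s)$, and value $g(s)$ or $g(t)$ at $(s,t)$. The curve $C_{ij}$ crosses the edges along which this primitive changes parity.

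A flip moves $C_{ij}$ only if it takes place at a midpoint $p=(s,t)$ with $g(s)\not\equiv g(t)$ modulo $2$. In an old triangle with vertices $s,t,y$, the link of $p$ runs from $s$ through the midpoints of $sy$ and $ty$ to $t$. If $g(y)\equiv g(s)$, the first two of these four vertices have the same parity. Otherwise the last two do. In both cases parity changes exactly once along this path, and hence exactly twice along the whole link. So $C_{ij}$ meets $Q_p$ in a single arc of its boundary, and the flip replaces this arc by the complementary one. Thus $F_{ij}(\tilde c)$ is isotopic to the trace of an isotopy, which proves the claim.

Since $\sum_{i<j}F_{ij}\cdot\ell=\sum_i\rho_i\,F_i\cdot\ell$, we conclude that $\wt(F,\tilde c)=\pm z^{-\rho([m])}$.

\emph{Step 3: the other colorings.} Take any coloring of $F$, with bottom $c'$ and top $c''$. Over an old vertex $s$ there is only one horizontal cell. Let $J(s)$ be its color, a set with $m$ elements, and put $\nu(s)=\rho([m])-\rho(J(s))\geq0$. Then $\sum_i\rho_i(a''_i-a'_i)=d\nu$ on the old triangulation, and the exponent of $z$ in the weight is $\nu(*)-\rho([m])$. So
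\[
T_{c,m}=z^{\rho([m])}\Zl(F)
\]
has entries in $R[\D^{-1}][z]$ and is triangular at $z=0$. Its diagonal at $z=0$ comes from the colorings with $J(s)=[m]$ for all $s$.

Consider such a coloring. It has $c'=c''$, so the number of times a color is lowered is the same at all new vertices. This number is $1$ for colors in $[m]$ and $0$ for the others. Apply \eqref{eq:legal}, with initial coloring $c'$, to the edge from $(s,s)$ to $(s,t)$. It shows that the first pass lowers exactly $[m]\cap c'(st)$ at $(s,t)$. The coloring is therefore the one which Step 1 builds from $c'$. By Step 2, the diagonal entry at $c'$ is $\pm1$ if $|[m]\cap c'(st)|=|[m]\cap c(st)|$ for all edges, and it is $0$ otherwise.

These numbers, taken for all $m$, determine a coloring of $\Gamma$. So $T_c=\prod_{m=1}^{N-1}T_{c,m}^2$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the assertions about freeness remain. Let $n=|\col(\Gamma)|$. We use two standard facts about a Noetherian factorial domain. A reflexive module of rank one is free, and an endomorphism of a finitely generated torsion-free module has characteristic polynomial with coefficients in the ring.

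(1) Glue a one-holed torus to each boundary component to form a closed surface $\widehat\Sigma$. Extend the triangulation, and choose the base point of $\widehat\Sigma$ outside $\Sigma$. A circle in $\Sigma$ bounds a disk in $\widehat\Sigma$ only if it does so in $\Sigma$. Hence the bases of Proposition \ref{prop:root} serve for both surfaces, and the state space of $\Gamma$ in $\widehat\Sigma$ is $M[z^{\pm1}]$, where $M=\G_N(\Gamma)$ is its state space in $\Sigma$. These bases are triangular for the order \eqref{eq:order}, since the base point lies in no $\Omega_{ij}(c)$.

It follows that $T_c|_{z=0}$ preserves $M$. Its characteristic polynomial is $t^{n-1}(t-1)$, so its $n$-th power $\Pi_c$ is an idempotent of rank one. The sum $\sum_c\Pi_c$ is triangular with ones on the diagonal, so it is an automorphism of $M$. Therefore $M=\sum_c\Pi_cM$, and the sum is direct by a count of ranks. Each $\Pi_cM$ is reflexive of rank one, hence free. Its generator has the form $\mu_c\Pi_ce_c$, where $\Pi_ce_c$ is $e_c$ plus higher terms.

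These generators and the vectors $f_c$ are two triangular bases of $\Lat_{ij}(\Gamma)$. Comparing diagonal entries shows that $\mu_c$ is a unit of every $O_{ij}$, so $\mu_c=\pm1$. Finally, replace $\Pi_ce_c$ by its homogeneous component in the degree of $e_c$. This lies in $M$ and is still $e_c$ plus higher terms. We obtain a basis with degrees \eqref{eq:degree}.

(2) The ring $R((z))$ is factorial and flat over $R_\Sigma$, so $M=\G_N(\Gamma)\otimes R((z))$ is reflexive of rank $n$. The characteristic polynomial of $T_c$ has coefficients in $R_\Sigma\cap R[\D^{-1}][z]=R[z]$, and it equals $t^{n-1}(t-1)$ at $z=0$. By Hensel's lemma it factors over $R[[z]]$ as $p(t)(t-\lambda)$, with $p(t)\equiv t^{n-1}$ and $\lambda\equiv1$ modulo $z$. Then $\Pi_c=p(T_c)/p(\lambda)$ is an idempotent of rank one on $M$.

At $z=0$ the matrix of $\sum_c\Pi_c$ is triangular with ones on the diagonal. Its determinant thus lies in $R((z))\cap(1+zR[\D^{-1}][[z]])=1+zR[[z]]$. By the Cayley-Hamilton theorem, $\sum_c\Pi_c$ is an automorphism of $M$. As before, $M=\bigoplus_c\Pi_cM$ is free. The case $N=2$ is in Corollary \ref{cor:reflexive}.
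\end{proof}

\begin{remark}
In a disk every web is isomorphic to a sum of shifted empty webs \cite{RW}, and $\G_N(\varnothing)=R$. So there $\G_N$ is the Robert-Wagner functor with scalars extended to $R$.
\end{remark}

\subsection{Link homology and the discriminant}

Let $D\subset\Sigma\setminus\{*\}$ be a diagram of an oriented link $L\subset\Sigma\times I$. Resolve each crossing into the oriented smoothing and the web with an edge of thickness $2$, joined by a zip or unzip foam. This gives a complex $[[D]]$ over $\Foam_N(\Sigma)$. The homotopy equivalences for Reidemeister moves use only local relations \cite{QR1,ETW}. Hence $\G_N([[D]])$ is an invariant of $L$ up to graded homotopy equivalence. Denote its homology by $Kh_N^\Sigma(L)$. The following is the analogue of the rank computation in \cite[Section 4.3]{Akh1}.

\begin{proposition}
If $L$ has $k$ components, then $Kh_N^\Sigma(L)[\D^{-1}]$ is free of rank $N^k$. It has one generator for each decomposition $L=L_1\sqcup\cdots\sqcup L_N$ into possibly empty sublinks, in degree $([L_1],\ldots,[L_N])\in H_1(\Sigma)^N$.
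\end{proposition}

\begin{proof}
By Corollary \ref{cor:reflexive} we must compute the homology of $\Zl([[D]])$. This complex splits according to the colors of the arcs between crossings. Each nonzero summand is a cube of modules of rank one and isomorphisms, with one direction for each crossing at which both resolutions admit the coloring. It is acyclic unless there is no such crossing. This happens exactly when the colors pass straight through every crossing.
\end{proof}

\section{The cases $N=2$ and $N=3$}\label{sec:small}

We first remove the shading from Theorem \ref{thm:APS}(2), at the cost of comparing with APS homology only modulo $2$. Identify $x_1=\al_1$ and $x_2=\al_0$. A coloring of a $\gl_2$ web or foam is the same as a coorientation of its thin part, the union of the edges or facets of thickness $1$.

\begin{proposition}\label{prop:gl2}
There is a functor from $\Foam_2(\Sigma)$ to free $\Lambda$-modules which, modulo $(2,u,v,\al_0,\al_1)$, sends each web to the APS module of its thin part and each zip or unzip to the corresponding APS saddle map.
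\end{proposition}

\begin{proof}
Replace the product over $i<j$ in \eqref{eq:weight} by $u^{-\cu(F_{12})}v^{-\cd(F_{12})}$. Weights of closed foams in a ball do not change, so Lemma \ref{lem:local} and Proposition \ref{prop:Z} give a functor over $\Lambda[(uv)^{-1}]$. Call a web reduced if it has no trivial thin circle. Matrix entries between reduced webs lie in $\Lambda$, by the proof of Lemma \ref{lem:integral} with Lemma \ref{lem:Euler} applied to both coorientations. Assign to $\Gamma$ the $\Lambda$-span of the images of the vectors $e_c$ of reduced webs under all foams.

Suppose $\Gamma$ has $n$ trivial thin circles. Remove them by Lemma \ref{lem:disk}, innermost first, as in the proof of Proposition \ref{prop:root}. This gives a foam from a reduced web to $\Gamma$ whose thin part consists of $n$ disks and vertical annuli. Put zero or one dot on each disk and apply the result to each $e_c$. We obtain $|\col(\Gamma)|$ vectors, and the mirror images give as many functionals. By Lemmas \ref{lem:Kempe} and \ref{lem:local}, their pairing matrix is block diagonal with invertible blocks
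\[
\pm\begin{pmatrix}0&1\\1&\al_0+\al_1\end{pmatrix}^{\otimes n}.
\]
So the vectors form a basis.

Now reduce modulo the given ideal. A thin sphere contributes $1$ if it has exactly one dot and $0$ otherwise. A cooriented essential annulus contributes $1$ if it is undotted and $0$ otherwise. A pair of pants with essential boundary contributes $0$, and a one-sided surface has no coloring. Closing off trivial circles as in the proof of \eqref{eq:saddles} gives the APS maps.
\end{proof}

Next we show that the completion in Theorem \ref{thm:main}(2) is needed.

\begin{proposition}\label{prop:torus}
There is a web $\Gamma$ on the torus such that $\G_3(\Gamma)$ is not projective over $R[z^{\pm1}]$.
\end{proposition}

\begin{proof}
Direct the edges of the honeycomb upwards, giving vertical edges thickness $2$ and the others thickness $1$. Let $\Gamma$ be its quotient by the translations preserving the proper three-coloring of the faces. There are three hexagons, and the edges fall into three classes according to the hexagons they separate. Record the color of a thick edge by its complement, and consider the six colorings that are constant on each class. For these, every $C_{ij}(c)$ is the boundary of one hexagon, and reversing it gives another of the six. By Proposition \ref{prop:root}, they determine a direct summand $M$ of $\G_3(\Gamma)$.

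Let $\tilde e_c$ be $e_c$ divided by those $x_i-x_j$ for which $C_{ij}(c)$ is inward. It has quantum degree $-3$, and $z$ has degree $0$. Suppose $C_{ij}(c)$ is outward, and let $c'$ be obtained by reversing it. Then $f_{c'}=e_{c'}$. In the foam defining $f_c$ the surface $F_{ij}$ is a disk, so exactly two colorings contribute. Up to a unit, $f_c=\tilde e_c\pm z^k\mu\,\tilde e_{c'}$. Here $k=2(j-i)$ if the hexagon contains $*$ and $k=0$ otherwise, and $\mu$ is a Laurent monomial of degree zero in the other two differences. Since $\mu\equiv\pm1$ modulo $x_i-x_j$, the module $M\otimes O_{ij}$ is spanned by the vectors
\[
(x_i-x_j)\,\tilde e_{c'}\qquad\text{and}\qquad\tilde e_c\pm z^k\tilde e_{c'}.
\]

An element $\sum A_c\tilde e_c\in M$ of degree $-3$ therefore has $A_c\in\Z[z^{\pm1}]$ and $A_{c'}=\pm z^kA_c$ for all such pairs. Reversals of the two hexagons not containing $*$ connect all six colorings, so the $A_c$ agree up to sign. The third hexagon then forces them to vanish. Thus $M$ is zero in degree $-3$.

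If $M$ were projective, then $\bar M=M/(2,z-1)M$ would be projective over $\mathbb F_2[x_1,x_2,x_3]$. It would equal the intersection of the three modules $\bar M\otimes O_{ij}$ in $\bar M[\D^{-1}]$. This intersection contains the nonzero element $\sum_c\tilde e_c$ of degree $-3$, a contradiction.
\end{proof}

Two matters are left open. On the annulus we have identified $\G_\Lambda$ with the functor of \cite{Akh1}, but we have not compared $\G_N$ with anchored foams.

\begin{question}
On the annulus, is $\G_N$ isomorphic, up to regrading, to the functor of \cite{Akh2}?
\end{question}

APS homology is also defined for twisted $I$-bundles, whereas our arguments depend on the identification of orientations with coorientations.

\begin{question}
Is there a version of Theorem \ref{thm:main} for twisted $I$-bundles over non-orientable surfaces?
\end{question}

\end{document}
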